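\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\D}{\mathcal{D}}

\title{Planar Hop Spanners of Disk Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be the intersection graph of $n$ disks with radii between $1$ and $\rho$. We ask how well a spanning subgraph of $G$ without crossings can preserve hop distances. We prove that the optimal worst-case stretch is $\Theta(\min\{\rho,\sqrt n\})$ if the subgraph has to be planar, and $\Theta(\min\{\rho,n\})$ if it has to be drawn without crossings by segments between the centers. The first lower bound holds for subgraphs that exclude any fixed minor. It gives a negative answer, already for disks, to a question of Georgakopoulos and Molinari on string graphs. For unit disks, we construct a non-crossing subgraph of stretch at most $100$; the best previous bound was $341$.
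\end{abstract}

\section{Introduction}

Let $\D$ be a family of $n$ closed disks in the plane, and let $\rho$ be the ratio between the largest radius and the smallest one. The {\em disk graph} $G$ of $\D$ has a vertex for each disk and an edge for each intersecting pair. A spanning subgraph $H$ of $G$ is a {\em $t$-hop spanner} if the endpoints of every edge of $G$ are joined in $H$ by a path with at most $t$ edges. The least such $t$ is the {\em stretch} of $H$. We call $H$ {\em planar} if it is a planar graph, and {\em plane} if no two of its edges cross when each is drawn as the segment between two centers. In this paper, we determine the best stretch that planar and plane spanners can guarantee, as a function of $n$ and $\rho$.

Plane spanners serve as routing backbones in wireless networks, and planar spanners allow one to apply planar graph algorithms to dense intersection graphs; see~\cite{Bin20,CCTZ26}. Constant stretch is known to be possible when all radii are equal. It is natural to ask what happens when they are not.

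We assume throughout that the centers are distinct and that no three are collinear. For planar spanners this is no restriction: one can enlarge all radii by the same small amount and then perturb the centers, without changing $G$ or increasing $\rho$.

\subsection{Related work}

Catusse et al.~\cite{CCV10} proved that every unit disk graph has a plane $449$-hop spanner. Biniaz~\cite{Bin20} reduced the stretch to $341$, by selecting a sparse set of points with the help of a grid, taking its short Delaunay edges, and attaching the other points as leaves. Dumitrescu et al.~\cite{DGT22} showed that stretch $4$ is sometimes necessary. If crossings are allowed, then sparse hop spanners of constant stretch exist for many kinds of intersection graphs; see, e.g.,~\cite{CH23,CT22}.

Davies~\cite{Dav25} and, independently, Chang et al.~\cite{CCTZ26} proved that distances in a string graph (an intersection graph of path-connected sets in the plane) are approximated within a constant factor by distances in some planar graph. Kisfaludi-Bak and Marx~\cite{KM26} obtained such a graph for similarly sized fat objects. These planar graphs need not be subgraphs of the given one. Indeed, Chang et al.\ note that planar spanners are known only for unit disks and, with Euclidean weights, for unit squares. Georgakopoulos and Molinari~\cite[Section~7]{GM26} asked whether every string graph has a spanning planar subgraph of bounded stretch, and cited unit disk graphs as a positive case.

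\subsection{Our results}

In Section~\ref{sec:lower} we construct disk graphs, with only two radii, in which every planar spanner has stretch $\Omega(\min\{\rho,\sqrt n\})$, and others in which every plane spanner has stretch $\Omega(\min\{\rho,n\})$. This answers the question above in the negative. For general string graphs we also give a simpler counterexample, based on girth. No such example exists among disk graphs, where two crossing edges always force a triangle.

The remaining sections show that both lower bounds are tight. In Section~\ref{sec:alg} we construct a plane $O(\rho)$-hop spanner. We first select a set of disks that captures the connectivity of $G$ and covers no point too often, and then turn this set into a plane graph. In Section~\ref{sec:extreme} we combine the second stage with two other selections. One gives a plane $100$-hop spanner for unit disks. The other gives a planar $O(\sqrt n)$-hop spanner for arbitrary radii. We do not determine the optimal constant for unit disks; it now lies between $4$ and $100$.

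\section{Lower Bound Proof}\label{sec:lower}

\begin{theorem}\label{thm:lower}
Let $m\ge3$ and $h\ge1$ be integers. There is a family of at most $6h^2m^2$ disks, of radii $1$ and $2m-1$, such that every $(m-2)$-hop spanner of its disk graph has $K_{h,h}$ as a minor.
\end{theorem}

\begin{proof}
We call the disks of radius $1$ {\em small} and the others {\em large}. All small disks have centers with even integer coordinates, so two of them intersect exactly when their centers are at distance $2$. (General position can be restored as explained in the introduction.)

{\bf Boxes.} Consider the square $[-4m,4m]^2$, and set $x_i=4i-2m-2$ for $i=1,\ldots,m$. Place a large disk $s_i$ at $(x_i,0)$. These $m$ disks pairwise intersect. For each $i$, place small disks at the points $(x_i,\pm y)$, $y=2m,2m+2,\ldots,4m-2$. Finally, place a small disk at each point with even coordinates on the top side and on the bottom side of the square; these form two {\em bars}. We call the resulting family a {\em box}. It has $2m^2+9m+2\le 6m^2$ disks.

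The disks at $(x_i,\pm2m)$ touch $s_i$ and no other large disk, and no other small disk meets a large one. Thus $s_i$ is joined to each bar by a path of $m+1$ edges whose inner vertices have degree $2$. We call these paths {\em columns}.

{\bf The layout.} For $1\le p,q\le h$, place a box centered at $8m(p+q,\,q-p)$. The squares are arranged like the black squares of a chessboard. The bottom-right corner of box $(p,q)$ is the top-left corner of box $(p+1,q)$, and its top-right corner is the bottom-left corner of box $(p,q+1)$. We identify the two small disks at a shared corner. There are no other contacts between boxes. In particular, the small disks induce a forest, which consists of horizontal paths with vertical paths hanging from them.

{\bf Forced edges.} Let $H$ be an $(m-2)$-hop spanner. A cycle of $G$ through a small disk must also visit a large disk, and therefore contains a whole column. Hence it has at least $m+1$ edges. It follows that $H$ contains every edge that is incident to a small disk.

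It also follows that, in each box, a shortest path of $H$ between $s_1$ and $s_m$ uses only large disks of this box. This path has at most $m-2$ edges, so one of its edges is $s_is_j$ with $j\ge i+2$.

{\bf The minor.} We define two paths of $H$ in the box. The path $\alpha$ starts at the top-left corner, follows the top bar to $x_i$, descends to $s_i$, moves to $s_j$, descends to the bottom bar, and follows it to the bottom-right corner. The path $\beta$ starts at the top-right corner, follows the top bar to $x_{i+1}$, descends through $s_{i+1}$ to the bottom bar, and follows it to the bottom-left corner. Since $i<i+1<j$, the two paths are disjoint. Add to $\alpha$ the disk of the top bar at $x_i+2$, so that $\alpha$ becomes adjacent to $\beta$.

For each $q$, let $A_q$ be the union of the sets $\alpha$ of the boxes $(1,q),\ldots,(h,q)$. For each $p$, let $B_p$ be the union of the sets $\beta$ of the boxes $(p,1),\ldots,(p,h)$. These $2h$ sets are disjoint and connected in $H$, and $A_q$ is adjacent to $B_p$ in box $(p,q)$. They form a $K_{h,h}$ minor.
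\end{proof}

For plane spanners, a part of one box suffices. Keep only $s_1,\ldots,s_m$ and the $2m$ small disks that touch them, and perturb them into general position. The small disks are leaves of $G$, so every spanner contains their edges. If $j\ge i+2$, then the segment $s_is_j$ crosses one of the two leaf edges at $s_{i+1}$. Hence, in a plane spanner, $s_1$ and $s_m$ are at distance at least $m-1$.

In both constructions, we now take the largest $m$ that $n$ and $\rho$ allow, and pad the family with isolated disks. Recall that $K_{h,h}$ has every graph on $h$ vertices as a minor.

\begin{corollary}\label{cor:lower}
For all $n$ and $\rho$, there are families of $n$ disks with radii in $[1,\rho]$ for which every planar spanner has stretch $\Omega(\min\{\rho,\sqrt n\})$. The same holds for spanners that exclude any fixed minor. There are also such families for which every plane spanner has stretch $\Omega(\min\{\rho,n\})$.
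\end{corollary}

{\bf Remarks.}
{\bf 1.} Take the families of Theorem~\ref{thm:lower} for $h=3$ and $m=3,4,\ldots$, and join consecutive ones by chains of small disks. The result is a connected, locally finite disk graph that has no planar spanner of finite stretch.\\
{\bf 2.} String graphs may need stretch $\Omega(n)$. Draw $K_{3,3}$ with a single crossing, and subdivide each edge into a long path of even length, so that the crossing is at the middle vertices of two paths. Represent each vertex by its incident half-edges. The resulting string graph is the subdivision plus one edge. It is non-planar and has girth $\Omega(n)$, and deleting any edge causes stretch at least the girth minus one.

\section{Plane Spanner Algorithm}\label{sec:alg}

We denote the center and radius of a disk $s$ by $c_s$ and $r_s$, and the distance in a graph $F$ by $d_F$. For $S\subseteq\D$, we write $d_S$ for the distance in the induced subgraph $G[S]$. The {\em ply} of $S$ is the largest number of its disks that have a common point. We say that $S$ is {\em dominating} if every disk of $\D$ meets a disk of $S$.

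The algorithm has two stages. The first selects a dominating set $S$ of ply $O(\rho)$, whose members we call {\em sites}. The second converts any dominating set into a plane spanning subgraph of $G$, in which an edge of $G[S]$ costs a number of hops proportional to the ply. The scheme of a backbone with leaves is that of~\cite{Bin20}. The main difficulty is to bring the ply down to $O(\rho)$.

\subsection{Stage 1: Selecting the sites}

Scale the radii to lie in $[1,\rho]$, and set $L=\lfloor\log_2\rho\rfloor$. A disk has {\em level} $i$ if its radius is in $[2^i,2^{i+1})$. For each level $i$, lay a grid of side $2^{i-1}$. A {\em class} is a non-empty set consisting of all disks of level $i$ whose centers lie in one cell of this grid. All disks of a class contain the center of their cell, so each class is a clique. We will repeatedly use the fact that a set of diameter $O(2^j)$ meets disks from only $O(1)$ classes of level $j$.

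Two classes are {\em neighbors} if a disk of one meets a disk of the other. Order the classes by level, breaking ties arbitrarily. We select the sites by three rules.\\
{\bf Rule~I.} Select one disk from each class.\\
{\bf Rule~II.} For each pair of neighbors $A,B$ with $B$ preceding $A$, select a disk $b_{AB}\in B$ that meets some disk of $A$.\\
{\bf Rule~III.} For each class $A$, select an inclusion-minimal set $T_A\subseteq A$ such that each of the disks $b_{AB}$ meets a disk of $T_A$.

The set $S$ of selected disks is dominating, and any two neighboring classes contain a pair of intersecting sites.

\begin{claim}\label{cl:TA}
If $A$ has level $i$, then $|T_A|=O(2^i)$.
\end{claim}

\begin{proof}
Assume $|T_A|\ge2$. By minimality, for each $a\in T_A$ there is a disk $b(a)$, among the disks $b_{AB}$, that meets $a$ and no other disk of $T_A$. The disks $b(a)$ belong to distinct classes, of levels at most $i$. Choose a point $q_a\in a\cap b(a)$.

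We use polar coordinates around the center $o$ of the cell of $A$. Let $R_a(\theta)$ be the distance from $o$ to the boundary of $a$ in direction $\theta$. If $e=|oc_a|$ and $\varphi$ is the angle between $\theta$ and the direction of $c_a$, then
\[
R_a(\theta)=e\cos\varphi+\sqrt{r_a^2-e^2\sin^2\varphi}.
\]
Since $e<2^{i-1}<r_a$, we have $R_a<3\cdot2^i$ and $|R_a'|\le2e<2^i$.

Fix $j\le i$, and divide the plane into $2^{i-j}$ equal sectors around $o$. Suppose that $q_a$ and $q_{a'}$, $a\ne a'$, lie in the same sector, in directions $\theta$ and $\theta'$. Since $q_a\in a$ and $q_{a'}\notin a$,
\[
|oq_a|\le R_a(\theta)\le R_a(\theta')+2\pi2^j<|oq_{a'}|+2\pi2^j .
\]
The same holds with $a$ and $a'$ exchanged. Hence the points $q_a$ in one sector form a set of diameter $O(2^j)$, and only $O(1)$ of them have $b(a)$ at level $j$. Summing over sectors and levels gives $|T_A|=\sum_{j=0}^iO(2^{i-j})=O(2^i)$.
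\end{proof}

\begin{lemma}\label{lem:ply}
The ply of $S$ is $O(\rho)$.
\end{lemma}

\begin{proof}
A class of level $i$ has $O(1)$ neighbors at each level $j\ge i$, so Rule~II selects $O(L+1)$ of its disks. By Claim~\ref{cl:TA}, the class contains $O(2^i+L)$ sites in all. A point lies in disks from $O(1)$ classes of each level, and hence in $\sum_{i=0}^LO(2^i+L)=O(\rho)$ sites.
\end{proof}

\subsection{Stage 2: From sites to a plane graph}

In this stage $S$ is an arbitrary dominating set. The {\em power} of a point $q$ with respect to a disk $s$ is $\pi_s(q)=|qc_s|^2-r_s^2$. The difference of two power functions is affine.

Enlarging the sites by sufficiently small amounts does not change $G$, the subfamilies of $S$ that have a common point, or the centers that each site contains. Our conclusion, Lemma~\ref{lem:plane}, refers only to these data. We may therefore assume that no two boundary circles of sites are tangent, no three pass through one point, none passes through the center of a disk of $\D$, and no point has the same power with respect to four sites.

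\subsubsection{Part 1: Connecting the sites}

Set $g(q)=\min\{0,\ \min_{s\in S}\pi_s(q)\}$. A site $s$ {\em owns} $q$ if $\pi_s(q)=g(q)$; in this case $q\in s$. Every point covered by $S$ has an owner, and each site owns a closed set. Let $S'$ be the set of sites that own at least one point. We put in $H$ an edge between any two sites that own a common point. These are edges of $G$. They form the graph of Edelsbrunner's dual complex of the sites~\cite{Ede95}.

To attach the other disks, we extend this complex to the entire plane. The extension is a variant of Edelsbrunner's decomposition of a union of disks, and we prove the properties that we need. At each point $y$ with $g(y)=0$, place a {\em null disk} of radius $0$. Then $g(q)$ is the minimum power of $q$ over all sites and null disks. Let $A(q)$ be the set of disks that attain this minimum. It consists of the owners of $q$, together with the null disk at $q$ if $g(q)=0$. By our assumptions, the centers of the disks of $A(q)$ are affinely independent. We call a non-empty subset $W$ of some $A(q)$ a {\em simplex}, and identify it with the convex hull of its centers.

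\begin{claim}\label{cl:simplex}
Each point $z$ lies in the relative interior of exactly one simplex $W(z)$. If $g(z)=0$, then $W(z)$ is the null disk at $z$. Otherwise, some site of $W(z)$ contains $z$.
\end{claim}

\begin{proof}
The function $\phi(p)=g(p)-|pz|^2$ is the minimum of $-|pz|^2$ and the affine functions $\pi_s(p)-|pz|^2$, $s\in S$. It is concave and attains its maximum, say at $q$. The zero vector is a convex combination of the gradients at $q$ of those functions that equal $\phi$ at $q$. These gradients are the vectors $2(z-c_s)$, $s\in A(q)$. Hence $z$ lies in the simplex $A(q)$, and so in the relative interior of some simplex.

Now let $W$ be any simplex with $z=\sum_{s\in W}\lambda_sc_s$, where the $\lambda_s$ are positive and sum to $1$. For every point $p$,
\[
\phi(p)\ \le\ \sum_{s\in W}\lambda_s\pi_s(p)-|pz|^2\ =\ \sum_{s\in W}\lambda_s\pi_s(z),
\]
and equality holds if and only if $W\subseteq A(p)$. The right-hand side does not depend on $p$, and equality holds for some $p$. It therefore holds at the maximizer $q$, that is, $W\subseteq A(q)$. By affine independence, $W$ is unique.

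If $g(z)=0$, then the null disk at $z$ is a simplex, so it is $W(z)$. Otherwise, $W(z)$ is not a single null disk, so it includes a site. We have $\sum_s\lambda_s\pi_s(z)=\phi(q)\le0$, and a null disk has non-negative power everywhere. Thus $\pi_s(z)\le0$ for some site $s\in W(z)$.
\end{proof}

\subsubsection{Part 2: Attaching the remaining disks}

Set $f(x)=x$ for $x\in S'$. For each $x\in\D\setminus S'$, we choose a site $f(x)$ that minimizes $|c_xc_s|-r_s$ among certain {\em candidates} $s$, and add the edge $xf(x)$ to $H$. There are two cases.

If $g(c_x)<0$, then the candidates are the sites of $W(c_x)$, and we call the edge {\em covered}. By Claim~\ref{cl:simplex}, $f(x)$ contains $c_x$. The simplex $W(c_x)$ is a segment or a triangle, and its relative interior contains the interior of the edge.

If $g(c_x)=0$, then all sites are candidates, and we call the edge {\em exposed}. Since $S$ is dominating, $x$ meets $f(x)$. Let $y$ be the point at which the edge enters $f(x)$. It is a closest point to $c_x$ in the union of the sites, so $g$ vanishes on the segment $c_xy$. In particular, $f(x)$ owns $y$, and the rest of the edge is a simplex, formed by $f(x)$ and the null disk at $y$.

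In both cases, $f(x)\in S'$ and $xf(x)$ is an edge of $G$.

\begin{claim}
$H$ is plane.
\end{claim}

\begin{proof}
Suppose that two edges cross at $z$. If $W(z)$ is a segment, then both edges lie on the line through it, contrary to general position. If $W(z)$ is a triangle, then both are covered edges inside this triangle. If $W(z)$ is a point, then both are exposed. In the last two cases, the edges are $xa$ and $x'b$, where $a=f(x)$, $b=f(x')$, and $x$ and $x'$ have the same candidates. The choice of $a$ and $b$ gives
\[
|c_xc_a|+|c_{x'}c_b|\le|c_xc_b|+|c_{x'}c_a| .
\]
But the triangle inequality at $z$ gives the strict reverse inequality.
\end{proof}

\subsubsection{Part 3: Counting hops}

\begin{lemma}\label{lem:plane}
For every dominating set $S$, there are a plane spanning subgraph $H$ of $G$ and a map $f:\D\to S$ with the following properties.
\begin{enumerate}
\item For each $x\in\D$, either $f(x)=x$ or $xf(x)$ is an edge of $H$. If some site contains $c_x$, then so does $f(x)$.
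\item If $S$ has ply at most $M$, then $d_H(a,b)\le(M-1)\,d_S(a,b)$ for all $a,b\in f(\D)$ in the same component of $G[S]$.
\item If $X\subseteq S$ and $S\setminus X$ has ply at most $M$, then $d_H(a,b)\le M\,d_S(a,b)+|X|$ for all such $a,b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Only Properties 2 and 3 remain to be proved. Let $a=s_0,s_1,\ldots,s_k=b$ be a shortest path in $G[S]$, with $k\ge1$, and choose points $z_i\in s_{i-1}\cap s_i$. Let $T$ be the set of sites of $S'$ that contain at least one of $z_1,\ldots,z_k$. It includes $a$ and $b$. We show that $H[T]$ is connected.

Each site owns a closed set, and owners of a common point are adjacent. Hence the owners of the points of a connected set that is covered by $S$ induce a connected subgraph of $H$. Apply this to the polygonal line $z_1\cdots z_k$, whose segment $z_iz_{i+1}$ lies in $s_i$. If $w$ owns a point of this segment, then the affine function $\pi_w-\pi_{s_i}$ is non-positive at that point, and therefore also at $z_i$ or at $z_{i+1}$. So $w$ contains one of these two points. Thus the owners along the line form a connected subset $T_0$ of $T$.

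Next, let $s\in T$ contain $z_i$, and let $q$ be a point owned by $s$. If $q=z_i$, then $s\in T_0$. Otherwise, consider the segment $qz_i$, which lies in $s$. If $w$ owns a point $y\ne q$ of it, then $\pi_w-\pi_s$ is non-negative at $q$ and non-positive at $y$, and hence non-positive at $z_i$. So $w\in T$. These owners $w$ induce a connected subgraph that meets $T_0$. By closedness, one of them owns $q$ as well, and is thus equal or adjacent to $s$. This proves that $H[T]$ is connected.

It follows that $d_H(a,b)\le|T|-1$. In Property~3, we have $|T|\le Mk+|X|$. In Property~2, the site $s_i$ contains both $z_i$ and $z_{i+1}$, so $|T|\le M+(k-1)(M-1)$.
\end{proof}

We can now put the two stages together.

\begin{theorem}\label{thm:rho}
Every disk graph has a plane $O(\min\{\rho,n\})$-hop spanner, and this bound is tight.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:plane} to the sites of Stage~1, and let $uv$ be an edge of $G$. In the sequence $f(u),u,v,f(v)$, consecutive disks belong to equal or neighboring classes. Each class is a clique, and neighboring classes contain intersecting sites, so $d_S(f(u),f(v))\le7$. By Lemma~\ref{lem:ply}, $d_H(u,v)=O(\rho)$. Being finite, this distance is also less than $n$. Tightness is Corollary~\ref{cor:lower}.
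\end{proof}

\section{The Two Extreme Cases}\label{sec:extreme}

We now consider the case of equal radii, where the constant matters, and the case of unrestricted radii, where we seek a bound in terms of $n$. In each we apply Lemma~\ref{lem:plane} to a different set of sites.

\subsection{Disks of Equal Radii}

Assume that all radii are $1/2$, and identify each disk with its center. Two points are then adjacent if their distance is at most $1$. For a point $z$ of the plane, let $Q(z)$ be the set of current sites within distance $1/2$ of $z$. This set is a clique, and the ply of $S$ is $\max_z|Q(z)|$. The distance $d_S$ between two sets of sites is the minimum distance between their members.

Initially, $S$ is a maximal set of centers with mutual distances greater than $1/2$. Thus $Q(u)\ne\emptyset$ for each $u\in\D$. As in the greedy spanner~\cite{ADDJS93}, we add sites only where a short connection is missing. Each added site is assigned a {\em witness}. We apply the following rules as long as possible, using Rule~B only when Rule~A does not apply.\\
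{\bf Rule~A.} If $u\notin S$ is adjacent to $v\in S$ and $d_S(Q(u),v)>3$, then add $u$ to $S$, with witness $v$.\\
{\bf Rule~B.} If $u,v\notin S$ are adjacent and $d_S(Q(u),Q(v))>5$, then add both to $S$, each as the witness of the other.

We need a theorem of Fodor~\cite{Fod00}: the smallest disk that contains $12$ points with mutual distances at least $1$ has radius $1.514\ldots$. Hence a disk of radius $3/2$ contains at most $11$ such points.

\begin{lemma}\label{lem:15}
The final set $S$ has ply at most $15$.
\end{lemma}

\begin{proof}
Fix a point $z$, and let $K$ be the final set $Q(z)$. Call $u\in K$ {\em close} if it was added by one of the rules and, just before that step, $Q(u)$ already contained a site of $K$. Call the other sites of $K$ {\em far}.

We first show that the far sites have mutual distances greater than $1/2$. This is immediate, except for two sites $u,v$ that are added together by Rule~B. If $|uv|\le1/2$, then any $a\in Q(u)$ is adjacent to $v$. Since Rule~A does not apply, $d_S(Q(v),a)\le3$, which contradicts the condition of Rule~B. A disk of radius $1/2$ contains at most five points with mutual distances greater than $1/2$, so there are at most five far sites.

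Next, consider the state just before a close site $u$ is added. Let $v$ be its witness, and let $u'\in Q(u)\cap K$. Let $y$ be either a current site of $K$, or the witness of a close site from an earlier step. In both cases $y\in S$ and $d_S(u',y)\le2$, because $K$ is a clique. We claim that $|vy|>1$. Suppose not. If the step uses Rule~A, then $d_S(u',v)\le3$, a contradiction. If it uses Rule~B, then $d_S(Q(v),y)\le3$, because Rule~A does not apply. So $d_S(Q(u),Q(v))\le5$, again a contradiction.

Taking $y=u'$ shows that $v\notin K$, so no step adds two close sites. Choose a site of $K$ that precedes all the close ones. By the claim, this site and the witnesses of the close sites have mutual distances greater than $1$. They all lie within distance $3/2$ of $z$. By Fodor's theorem, there are at most $10$ close sites.
\end{proof}

When the process stops, every edge $uv$ of $G$ satisfies $d_S(Q(u),Q(v))\le5$. Apply Lemma~\ref{lem:plane}. By Property~1, $f(u)\in Q(u)$ and $f(v)\in Q(v)$, so $d_S(f(u),f(v))\le7$. By Property~2 and Lemma~\ref{lem:15}, $d_H(u,v)\le2+7\cdot14=100$. We have proved the following.

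\begin{theorem}
Every unit disk graph has a plane $100$-hop spanner.
\end{theorem}

\subsection{Disks of Arbitrary Radii}

We may assume that $G$ is connected. Set $t=\lceil\sqrt n\,\rceil$. We will find a set $S$ that preserves distances at scale $t$, and that has constant ply after $O(t)$ of its disks are removed. We rely on two known results.

\begin{theorem}[{\cite[Theorem~1.1]{Dav25}; see also~\cite{CCTZ26}}]\label{thm:davies}
There is an absolute integer constant $c$ such that, for every finite string graph $G$, some planar graph $\Pi$ on the same vertex set satisfies $d_\Pi\le c\,d_G$ and $d_G\le c\,d_\Pi$.
\end{theorem}

\begin{theorem}[{\cite[Theorem~1.2]{CCLMST24}}]\label{thm:shortcut}
For every connected planar graph $\Pi$ and every $t\ge1$, the vertices can be partitioned into clusters, each inducing a connected subgraph of diameter at most $t$, with the following property. When the clusters are contracted, the distance between the clusters of any two vertices $u,v$ is $O(1+d_\Pi(u,v)/t)$.
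\end{theorem}

We also need a counting lemma. Its proof uses the sampling method of Clarkson and Shor~\cite{CS89}. Set $\gamma_r=2^{r+2}+1$.

\begin{lemma}\label{lem:incidence}
In a planar graph, let $R_1,\ldots,R_m$ be pairwise disjoint connected vertex sets. Let $C_1,\ldots,C_\ell$ be pairwise disjoint vertex sets, each inducing a connected subgraph of radius at most $r$. Then at most $\gamma_r(m+\ell)$ pairs $(i,j)$ have $R_i\cap C_j\ne\emptyset$.
\end{lemma}

\begin{proof}
Let $z_j$ be a center of $C_j$, and discard the at most $\ell$ pairs with $z_j\in R_i$. For each other intersecting pair, fix a shortest path inside $C_j$ from $z_j$ to $R_i$. It meets at most $r$ of the other sets $R_{i'}$. Sample each of $R_1,\ldots,R_m$ independently with probability $1/2$. A pair {\em survives} if $R_i$ is sampled and its path meets no other sampled set. This happens with probability at least $2^{-r-1}$.

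For each $j$, take the paths of the surviving pairs $(i,j)$ without their last vertices. Their union is a connected subset of $C_j$ that avoids all sampled sets. Contracting these unions and the sampled sets yields a simple bipartite planar minor with an edge for each surviving pair. So at most $2(m+\ell)$ pairs survive, and the bound follows by taking expectations.
\end{proof}

{\bf A planar skeleton.} Let $\Pi$ be the graph that Theorem~\ref{thm:davies} gives for $G$, and partition it by Theorem~\ref{thm:shortcut}. We merge the clusters into {\em parts}, as follows. While the unused clusters induce a component with at least $t$ vertices, grow a connected union of clusters in this component, one cluster at a time, until it first has at least $t$ vertices. This union is a new part, of diameter at most $2t$. In the end, each remaining component has fewer than $t$ vertices, and we add it to an adjacent part. There are now at most $n/t\le t$ parts, each inducing a connected subgraph of diameter at most $4t$.

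Choose a root and a breadth-first tree in each part. For each pair of adjacent parts, choose one edge of $\Pi$ between them; by planarity, there are at most $3t$ such edges. Let $\Gamma$ consist of the roots, the chosen edges, and the tree paths from their endpoints to the roots. Merging clusters does not increase distances in the contracted graph, so
\begin{equation}\label{eq:gamma}
d_\Gamma(x,y)=O(d_\Pi(x,y)+t)\qquad\text{for all }x,y\in V(\Gamma).
\end{equation}
Let $B$ consist of the roots, the endpoints of the chosen edges, and the vertices of degree at least $3$ in $\Gamma$. Then $|B|=O(t)$, and $B$ divides $\Gamma$ into $m=O(t)$ paths, each of length at most $4t$. We call these paths {\em links}. Let $R_i$ be the (possibly empty) set of inner vertices of link $i$. The sets $R_i$ are pairwise disjoint.

{\bf Crowded vertices.} Set $r=c(2c+1)$. A vertex is {\em crowded} if more than $2\gamma_r$ of the sets $R_i$ come within distance $r$ of it in $\Pi$. Let $Z$ be a maximal set of crowded vertices with mutual distances greater than $2r$ in $\Pi$. Applying Lemma~\ref{lem:incidence} to the balls of radius $r$ around $Z$ gives $2\gamma_r|Z|\le\gamma_r(m+|Z|)$, so $|Z|\le m$.

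Grow a breadth-first forest in $\Pi$ from $Z$ to depth $2r$, and call the vertex sets of its trees {\em zones}. Every crowded vertex lies in a zone. Let $\nu_i$ be the number of zones that meet $R_i$. A second application of Lemma~\ref{lem:incidence} gives $\sum_i\nu_i=O(t)$.

We now turn link $i$ into a walk with the same endpoints. Follow the link. On reaching a vertex of $R_i$ in a zone, jump to the last vertex of $R_i$ in that zone, using at most $4r$ edges of the zone, and continue with the next edge of the link. The walk is at most $4r+1$ times as long as the link, and it jumps at most once in each zone. Call an edge of the walk {\em ordinary} if it is an edge of the link whose endpoints both lie in $R_i$ and outside all zones. The walk has at most $2+(4r+2)\nu_i$ other edges.

{\bf The sites.} Replace each edge $e$ of the walk by a path $P(e)$ of $G$ with at most $c$ edges. Let $P_i$ be a shortest path between the endpoints of link $i$, in the subgraph of $G$ induced by the vertices of these paths. Then $P_i$ is an induced path of $G$, and its length is at most a constant times that of the link.

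Let $S$ consist of $B$ and the vertices of all the paths $P_i$. Let $X$ be the set of sites that lie in $B$, or on $P(e)$ for a non-ordinary edge $e$ of some walk. Then $|X|=O(m+\sum_i\nu_i+|B|)=O(t)$. Every site is within $d_S$-distance $O(t)$ of $B$, so \eqref{eq:gamma} implies
\begin{equation}\label{eq:S}
d_S(x,y)=O(d_G(x,y)+t)\qquad\text{for all }x,y\in S.
\end{equation}

\begin{claim}\label{cl:constply}
The ply of $S\setminus X$ is at most $4\gamma_r$.
\end{claim}

\begin{proof}
Consider the disks of $S\setminus X$ that contain a given point. Each of them lies on some path $P_i$, and on $P(e)$ for an ordinary edge $e$ of the same link $i$. Fix one of these edges, and let $v$ be one of its endpoints. The endpoints of all the others are within distance $2c+1$ of $v$ in $G$, and hence within distance $r$ of $v$ in $\Pi$. Since $v$ is in no zone, it is not crowded, so at most $2\gamma_r$ links are involved. Each $P_i$ is an induced path, and therefore has at most two disks that contain the point.
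\end{proof}

{\bf The spanner.} Apply Lemma~\ref{lem:plane} with $S$ as both the family of disks and the dominating set. This gives a planar spanning subgraph $H_0$ of $G[S]$ and a map $f$. Let $H$ be the union of $H_0$ and a breadth-first forest of $G$ grown from $S$. Each tree of this forest meets $H_0$ only in its root, so $H$ is planar. Every vertex is within distance $4ct$ in $G$ of the root of its part, so the trees have depth $O(t)$.

Let $uv$ be an edge of $G$, and let $x$ and $y$ be the roots of the trees that contain $u$ and $v$. Then $d_G(f(x),f(y))=O(t)$, and by \eqref{eq:S} also $d_S(f(x),f(y))=O(t)$. Property~3 of Lemma~\ref{lem:plane} and Claim~\ref{cl:constply} give $d_{H_0}(f(x),f(y))=O(t)$. Hence $d_H(u,v)=O(t)=O(\sqrt n)$. Together with Theorem~\ref{thm:rho} and Corollary~\ref{cor:lower}, this determines the planar case.

\begin{theorem}
Every disk graph has a planar $O(\min\{\rho,\sqrt n\})$-hop spanner, and this bound is tight.
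\end{theorem}

\paragraph{Remark.} The bound $O(\sqrt n)$ extends to connected non-piercing regions, such as pseudo-disks. For such regions and any finite point set, Raman and Ray~\cite{RR18} construct a planar graph on the regions in which the regions containing any one of the points induce a connected subgraph. Apply their result to $S$, with one point for each intersecting pair, and delete the edges between disjoint regions. The resulting graph satisfies the inequality of Property~3 for all pairs of sites, so it can serve as $H_0$, with $f$ the identity.

\end{document}
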